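\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
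\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}

\begin{document}
\title{Derived uniform bounds on symbolic powers in regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A15; Secondary 13H05, 13D02, 13D09, 14F17}
\keywords{uniform bounds, symbolic powers, regular rings, derived tensor
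products, alterations, Golod rings}

\begin{abstract}
  We show that the uniform bounds on symbolic powers due to
  Ein--Lazarsfeld--Smith, Hochster--Huneke, Johnson, Ma--Schwede, and Murayama
  hold in the derived category, with no increase in the exponents.
  For example, if $I$ is a radical ideal of big height $h$ in a regular ring of
  any characteristic, then the inclusion of $I^{(hn)}$ factors through the
  $n$-th derived tensor power of $I$.
  The known containments are thus the degree zero part of bounds on every
  matrix in a comparison map of resolutions.
  In a regular local ring with $h \ge 2$, we prove that $I^{(hn+j-1)}$ lifts to
  the derived tensor product of $\fm^j$ and $n$ copies of $I$.
  This exponent is optimal for $j = 1,2$ and for infinitely many other $j$.
  As an application, $R/I^{(m)}$ is Golod for $m \ge \max\{2,h-1\}$, and this
  range is optimal for every $h \ge 2$.
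\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
Let $R$ be a regular ring, and let $I \subsetneq R$ be an ideal containing a
nonzerodivisor.
Write $W$ for the set of nonzerodivisors on $R/I$.
The \textsl{symbolic powers} of $I$ are the ideals
\begin{equation}\label{eq:symb}
  I^{(n)} \coloneqq I^nR_W \cap R.
\end{equation}
Throughout the introduction, $h$ denotes the maximum of the analytic spreads
$\ell(IR_\fp)$ for $\fp \in \Ass_R(R/I)$.
For a radical ideal, this is the big height.
The basic uniform bound on symbolic powers is the containment
$I^{(hn)} \subseteq I^n$.
It was proved by Ein, Lazarsfeld, and Smith for smooth complex varieties
\cite{ELS01}, by Hochster and Huneke in equal characteristic \cite{HH02}, by Ma
and Schwede for radical ideals in excellent rings \cite{MS18}, and by Murayama
in general \cite{Mura,Murb}.\medskip

In this paper, we extend this bound from ideals to their resolutions.
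Given ideals $J_1,\ldots,J_n$, the tensor product of their inclusions is a
morphism
\[
  \mu\colon J_1 \Lotimes_R \cdots \Lotimes_R J_n \longrightarrow R
\]
in the derived category $D(R)$.
We say that an ideal $\fa$ \textsl{lifts to}
$J_1 \Lotimes_R \cdots \Lotimes_R J_n$ if the inclusion $\fa \to R$ factors
through $\mu$.
Taking $H_0$ shows that $\fa \subseteq J_1\cdots J_n$ in this case.
The converse is false (Remark \ref{rem:notformal}).

\begin{alphthm}\label{thm:A}
  Let $R$ be a regular ring, with $I$ and $h$ as above.
  For every $n \ge 1$, the ideal $I^{(hn)}$ lifts to the derived tensor product
  $I \Lotimes_R \cdots \Lotimes_R I$ of $n$ copies of $I$.
\end{alphthm}

The strongest forms of the uniform bound in \cite[Theorems B and C]{Murb} say
that for non-negative integers $s_1,\ldots,s_n$ with sum $s$, we have
\begin{equation}\label{eq:known}
  I^{(s+nh)} \subseteq \prod_{i=1}^n I^{(s_i+1)}
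  \qquad\text{and}\qquad
  I^{(s+nh+1)} \subseteq \fm \cdot \prod_{i=1}^n I^{(s_i+1)},
\end{equation}
where $(R,\fm)$ is local in the second containment.
In equal characteristic, these are theorems of Johnson \cite{Joh14}, building on
\cite{HH02,HH07,TY08}.
We strengthen both.

\begin{alphthm}\label{thm:B}
  Let $R$ be a regular ring, with $I$ and $h$ as above.
  Let $n \ge 1$, and let $s_1,\ldots,s_n$ be non-negative integers with sum $s$.
  Then
  \[
    I^{(s+nh)} \quad\text{lifts to}\quad
    I^{(s_1+1)} \Lotimes_R \cdots \Lotimes_R I^{(s_n+1)}.
  \]
\end{alphthm}

\begin{alphthm}\label{thm:C}
  In the situation of Theorem \ref{thm:B}, suppose that $(R,\fm)$ is local and
  that $h \ge 2$.
  Then, for every $j \ge 1$,
  \[
    I^{(s+nh+j-1)} \quad\text{lifts to}\quad
    \fm^j \Lotimes_R I^{(s_1+1)} \Lotimes_R \cdots \Lotimes_R I^{(s_n+1)}.
  \]
\end{alphthm}

For $j = 1$, the exponent in Theorem \ref{thm:C} is one less than that in
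\eqref{eq:known}.
The excluded case $h = 1$ is that of a principal ideal.

These theorems have the following concrete meaning (Lemma \ref{lem:res}).
By Theorem \ref{thm:B}, the inclusion $I^{(s+nh)} \subseteq I^{(s_1+1)}$ is
induced by a map of projective resolutions whose matrices, in \emph{every}
homological degree, have entries in $\prod_{i \ge 2} I^{(s_i+1)}$.
The first containment in \eqref{eq:known} is equivalent to this assertion in
degree zero.
In particular, the maps
\[
  \Tor_i^R\bigl(I^{(a+b+2h-2)},N\bigr) \longrightarrow
  \Tor_i^R\bigl(I^{(a)},N\bigr)
\]
vanish for all $i \ge 0$, all $a,b \ge 1$, and all modules $N$ killed by
$I^{(b)}$.
Similarly, in the situation of Theorem \ref{thm:C} with residue field $k$, we
obtain that
\begin{equation}\label{eq:torvan}
  \Tor_i^R\bigl(I^{(m+h-1)},k\bigr) \longrightarrow
  \Tor_i^R\bigl(I^{(m)},k\bigr)
  \quad\text{is zero for all $i \ge 0$ and $m \ge 1$.}
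\end{equation}
Vanishing of this type has been studied mainly for homogeneous ideals in
characteristic zero and for monomial ideals, where derivatives are available,
and in dimension two; see \cite{HH13,AM19}.\medskip

Bocci and Harbourne showed that the coefficient $h$ cannot be lowered uniformly
\cite{BH10}.
The next result shows that the full exponents are optimal, even for
containments.

\begin{alphthm}\label{thm:D}
  Fix $h \ge 2$, $n \ge 1$, and non-negative integers $s_1,\ldots,s_n$ with sum
  $s$.
  Each of the following non-containments occurs for some prime ideal $I$ of
  height $h$ in some regular local ring $(R,\fm)$ of dimension $h+1$ and
  positive characteristic.
  \begin{enumerate}[label=$(\roman*)$]
    \item $I^{(s+nh-1)} \not\subseteq \prod_i I^{(s_i+1)}$, provided that
      $n \ge 2$.
    \item $I^{(s+nh+j-2)} \not\subseteq \fm^j\cdot\prod_i I^{(s_i+1)}$, for any
      given $j \ge 1$ such that $j \le 2$ or $s+nh+j-1$ is prime.
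  \end{enumerate}
\end{alphthm}

We have not determined the optimal exponent in Theorem \ref{thm:C} when
$j \ge 3$ and $s+nh+j-1$ is composite.
Better containments are known under further hypotheses.
Bisui, H\`a, and Mahato \cite{BHM} lower the coefficient $h \ge 2$ for a fixed
radical ideal and $n \gg 0$.
They also prove $I^{(hn)} \subseteq \fm^nI^n$ for homogeneous radical ideals with
$h \ge 2$ in standard graded polynomial rings of characteristic zero.
By Theorem \ref{thm:D}$(ii)$ with $j=2$, the latter does not extend to all
regular local rings.\medskip

Our application concerns Golod rings.
Herzog and Huneke proved that $R/I^{(m)}$ is Golod for all $m \ge 2$ when $I$ is
a homogeneous ideal in a polynomial ring of characteristic zero \cite{HH13}.
In arbitrary regular local rings, sufficiently large ordinary powers of a fixed
ideal are Golod \cite{HWY16}, as are products of proper ideals in dimension
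three \cite{LV}.
We find the exact uniform range for symbolic powers.

\begin{alphthm}\label{thm:E}
  Let $R$ be a regular local ring, with $I$ and $h$ as above.
  Then $R/I^{(m)}$ is Golod for every $m \ge \max\{2,h-1\}$.
  Conversely, for all integers $h$ and $m$ with $2 \le m \le h-2$, there is a
  prime ideal $I$ of height $h$ in a regular local ring $R$ such that
  $R/I^{(m)}$ is not Golod.
\end{alphthm}

We now sketch the proof of Theorem \ref{thm:A} for a complete local ring.
The argument in \cite{Murb}, which develops an idea of Hochster and Huneke
\cite[p.\ 353]{HH02}, takes a root of one element of $I^{(hn)}$ and passes to a
big Cohen--Macaulay algebra.
To control syzygies, we take a root of the whole ideal.
On a suitable alteration $\pi\colon Y \to \Spec R$, there is an invertible ideal
$\sL$ with $\sL^{hn} = I^{(hn)}\cO_Y$.
After inverting $W$, the inclusion $\sL^h \to \cO_Y$ factors through
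$\LL\pi^*I$.
This is the derived Brian\c{c}on--Skoda theorem of Ma, McDonald, R.G., and
Schwede \cite{MMRS}.
The vanishing theorems of Bhatt \cite{Bha,BMPSTWW} and Murayama \cite{Murc} show
that elements of $W$ act injectively on the group containing the obstruction, in
the limit over all alterations.
Hence the factorization exists on a further alteration, without inverting $W$.
We take its $n$-th tensor power and descend to $R$ with Bhatt's derived direct
summand theorem \cite{Bha18}.
For Theorem \ref{thm:C}, we descend through the extended Rees algebra of $\fm$,
using a splitting that is compatible with a divisor.

\subsection*{Outline}
In \S\ref{sect:prelims}, we reduce to complete local rings and prove the
vanishing and splitting results for alterations that we need.
Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in
\S\ref{sect:proofs}, Theorem \ref{thm:D} in \S\ref{sect:examples}, and Theorem
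\ref{thm:E} in \S\ref{sect:golod}.

\subsection*{Conventions}
Rings are commutative, and regular rings are Noetherian.
We write $H_i = H^{-i}$, and $\cH_i = \cH^{-i}$ for homology sheaves.
On schemes, tensor products of complexes and restrictions of complexes to closed
subschemes or points are derived.
For $\pi\colon Y \to \Spec R$ and $E \in D(R)$, we write $E_Y = \LL\pi^*E$.
Thus $\fa_Y$ is a complex, while $\fa\cO_Y$ is an ideal sheaf.

\section{Preliminaries}\label{sect:prelims}
\subsection{Lifts and resolutions}
\begin{lemma}\label{lem:res}
  Suppose that $\fa$ lifts to $J_1 \Lotimes_R \cdots \Lotimes_R J_n$.
  Let $1 \le r \le n$, and set $\fb = J_1\cdots J_r$ and
  $\fc = J_{r+1}\cdots J_n$.
  Let $F \to \fa$ and $G \to \fb$ be projective resolutions.
  Then the inclusion $\fa \subseteq \fb$ is induced by a chain map $F \to G$
  with image in $\fc G$.
  In particular, it induces the zero map on $\Tor_i^R(-,N)$ and on
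  $\Ext^i_R(-,N)$ for all $i$ whenever $\fc N = 0$.
\end{lemma}
\begin{proof}
  The morphism $\mu$ factors through $\fb \Lotimes_R \fc \simeq \fc G$.
  The resulting morphism $\fa \to \fc G$ in $D(R)$ is represented by a chain map
  $F \to \fc G$.
  The induced map of modules $\fa \to \fb$ is compatible with the inclusions
  into $R$, so it is the inclusion.
\end{proof}

\begin{remark}\label{rem:notformal}
  A containment does not imply a lift.
  In $R = k[[x,y]]$, set $J = (x^2,y^2)$, so that $\fm^3 = \fm J$.
  The map $\Tor_1^R(\fm^3,k) \to \Tor_1^R(J,k)$ is the map from the socle of
  $R/\fm^3$ to that of $R/J$, which is nonzero on $xy$.
  Thus $\fm^3$ does not lift to $J \Lotimes_R \fm$.
\end{remark}

\subsection{Reduction to complete local rings}
We allow a more general multiplicative set, so that the hypotheses survive
completion.

\begin{notation}\label{not:setup}
  We denote by $(R,\fm,k)$ a complete regular local ring, by $I \subseteq R$ a
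  nonzero ideal, and by $W \subseteq R$ a multiplicative set.
  We fix $h \ge 1$ such that $\ell(IR_\fp) \le h$ for every prime
  $\fp \supseteq I$ disjoint from $W$, and we set
  $I^{(m)} = \ker(R \to R_W/I^mR_W)$.
\end{notation}

\begin{lemma}\label{lem:reduce}
  Let $R$, $I$, $W$, and $h$ be as in \S\ref{sect:intro}.
  \begin{enumerate}[label=$(\roman*)$]
    \item Let $R'$ be the completion of $R$ at a maximal ideal.
      Then $IR'$, the image of $W$, and $h$ satisfy the conditions of Notation
      \ref{not:setup}, and $(IR')^{(m)} = I^{(m)}R'$.
    \item An ideal lifts to a derived tensor product of ideals if this is true
      after extension to every such $R'$.
    \item If $(R,\fm)$ is local, then $I^{(m)} \subseteq \fm^m$ and
      $\ell(I^{(m)}) \ge h$ for all $m \ge 1$.
      Both properties pass to the completion.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Analytic spread does not increase under localization, by semicontinuity of the
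  fiber dimension of a blowup.
  It is unchanged by flat local maps, since the fiber cone changes by a field
  extension.
  By prime avoidance, a prime of $R$ disjoint from $W$ lies in an associated
  prime of $R/I$.
  These facts and the flatness of $R'$ give $(i)$.

  An ideal $\fa$ lifts exactly when the composition
  $\fa \to R \to \cone(\mu)$ is zero in $\Hom_{D(R)}(\fa,\cone(\mu))$.
  Since $\fa$ is a perfect complex, this module commutes with flat base change.
  This gives $(ii)$.

  For $(iii)$, choose $\fp \in \Ass_R(R/I)$ with $\ell(IR_\fp) = h$.
  Then $\ell(I^{(m)}) \ge \ell(I^mR_\fp) = h$, and
  $I^{(m)} \subseteq \fp^{(m)} \subseteq \fm^m$ by the Zariski--Nagata theorem
  \cite[Theorem 38.3]{Nag62}.
\end{proof}

\subsection{Vanishing on alterations}
Let $R$ be a complete regular local ring of dimension $d$.
By an \textsl{alteration} of $R$ we mean a projective, surjective, generically
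finite morphism $\pi\colon Y \to \Spec R$ from a normal integral scheme, with an
embedding of the function field of $Y$ in a fixed algebraic closure of
$\Frac(R)$.
The alterations form a directed set under domination.
For a complex $\sK$ on $Y$, we set
\[
  H^i_\infty(\sK) \coloneqq \varinjlim_{f\colon Y' \to Y} H^i(Y',\LL f^*\sK).
\]
To \textsl{enlarge} $Y$ is to replace it by some $Y'$ and pull back all data.
Invertible ideals pull back to invertible ideals when we do so.

We use the following two vanishing theorems.
They apply to every semiample line bundle, because all line bundles are
relatively big for a generically finite morphism.

\begin{theorem}\label{thm:vanish}
  Let $(T,\fq)$ be an excellent regular local ring.
  Let $V \to \Spec T$ be a projective, surjective, generically finite morphism
  from an integral scheme, and let $\sG$ be a semiample line bundle on $V$.
  \begin{enumerate}[label=$(\roman*)$]
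    \item \textup{(Bhatt \cite{Bha}; see \cite[Corollary 3.7]{BMPSTWW})}
      If $T/\fq$ has positive characteristic, then
      $H^b_\fq(\RR\Gamma(V^+,\sG^{-1})) = 0$ for $b < \dim T$.
      Here $V^+$ is the absolute integral closure of $V$.
    \item \textup{(\cite[Theorem B$(i)$]{Murc} and duality)}
      If $T/\fq$ has characteristic zero and $V$ is regular, then
      $H^b_\fq(\RR\Gamma(V,\sG^{-1})) = 0$ for $b < \dim T$.
  \end{enumerate}
\end{theorem}

The next statement replaces the flatness of big Cohen--Macaulay algebras used in
\cite{Murb}.

\begin{proposition}\label{prop:leftexact}
  Let $Y$ be an alteration of $R$, and let $\sG$ be a globally generated line
  bundle on $Y$.
  Then $H^i_\infty(\sG^{-1} \otimes Q_Y) = 0$ for every $R$-module $Q$ and every
  $i < 0$.
  Consequently, the functor $Q \mapsto H^0_\infty(\sG^{-1} \otimes Q_Y)$ is left
  exact.
\end{proposition}
\begin{proof}
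  Set $C_{Y'} = \RR\Gamma(Y',\sG^{-1})$ and
  $\Phi^i(Q) = H^i_\infty(\sG^{-1} \otimes Q_Y)$.
  By the projection formula,
  $\Phi^i(Q) = \varinjlim H^i(C_{Y'} \Lotimes_R Q)$.
  We claim that for every prime $\fq \subseteq R$,
  \begin{equation}\label{eq:cm}
    \varinjlim_{Y'} H^b_\fq\bigl((C_{Y'})_\fq\bigr) = 0
    \qquad\text{for } b < \hgt\fq.
  \end{equation}
  Write $Y'_\fq = Y' \times_R R_\fq$.
  Suppose that the residue field $k(\fq)$ has positive characteristic.
  The normalizations of $Y'$ in finite extensions of its function field are
  alterations, and their base changes to $R_\fq$ have limit $(Y'_\fq)^+$.
  So \eqref{eq:cm} follows from Theorem \ref{thm:vanish}$(i)$.
  Suppose that $k(\fq)$ has characteristic zero.
  Then $Y'_\fq$ has a resolution of singularities that is a blowup
  \cite{Tem08}.
  Extending the blown-up ideal to $Y'$ and normalizing shows that the $Y'$ with
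  $Y'_\fq$ regular are cofinal.
  So \eqref{eq:cm} follows from Theorem \ref{thm:vanish}$(ii)$.

  We have $C_{Y'} \Lotimes_R k(\fq) \simeq
  \RR\Gamma_\fq((C_{Y'})_\fq) \Lotimes_{R_\fq} k(\fq)$, and $k(\fq)$ has
  projective dimension $\hgt\fq$ over $R_\fq$.
  The colimit of the Tor spectral sequences and \eqref{eq:cm} therefore give
  $\Phi^i(k(\fq)) = 0$ for $i < 0$.

  We now use ascending induction on $i < 0$, starting from $\Phi^i = 0$ for
  $i < -d$.
  If $\Phi^{i-1} = 0$, then $\Phi^i$ is left exact.
  The inclusions $R/\fq \subseteq k(\fq)$ give $\Phi^i(R/\fq) = 0$ for all
  $\fq$.
  By prime filtrations and filtered colimits, $\Phi^i = 0$.
\end{proof}

We also record an elementary fact.

\begin{lemma}\label{lem:nosections}
  Let $F$ be a reduced, connected, projective scheme over a field.
  If $\sG$ is a nontrivial globally generated line bundle on $F$, then
  $H^0(F,\sG^{-1}) = 0$.
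\end{lemma}
\begin{proof}
  If $0 \ne \sigma \in H^0(F,\sG^{-1})$, then $\sigma t \ne 0$ for some
  $t \in H^0(F,\sG)$.
  Since $H^0(F,\cO_F)$ is a field, $\sigma t$ is a unit, and $t$ trivializes
  $\sG$.
\end{proof}

\subsection{Splittings}
\begin{theorem}[{\cite[Theorem 6.1]{Bha18}}]\label{thm:dds}
  If $S$ is a regular ring and $Z \to \Spec S$ is proper and surjective, then
  $S \to \RR\Gamma(Z,\cO_Z)$ has a left inverse in $D(S)$.
\end{theorem}

For Theorem \ref{thm:C}, we need a left inverse that is compatible with a
divisor.

\begin{lemma}\label{lem:compatible}
  Let $S$ be a complete regular local ring, and let $\tau \in S$ be such that
  $S_0 = S/\tau S$ is a regular local ring.
  Let $Z$ be an alteration of $S$, and let $Z_0 \subseteq Z \times_S S_0$ be a
  closed subscheme that maps onto $\Spec S_0$.
  Then $S \to \RR\Gamma(Z,\cO_Z)$ has a left inverse $\phi$ such that the
  composition of $\phi$ with $S \to S_0$ factors through the restriction map to
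  $\RR\Gamma(Z_0,\cO_{Z_0})$.
\end{lemma}
\begin{proof}
  Set $C = \RR\Gamma(Z,\cO_Z)$ and $C_0 = \RR\Gamma(Z_0,\cO_{Z_0})$.
  Let $E_0 \subseteq E$ be the injective hulls of the residue field over $S_0$
  and over $S$.
  Consider the maps
  \[
    H^0(C_0 \Lotimes_{S_0} E_0) \xleftarrow{\ \rho\ } H^0(C \Lotimes_S E_0)
    \xrightarrow{\ \iota\ } H^0(C \Lotimes_S E).
  \]
  We claim that $E_0 \to H^0(C_0 \Lotimes_{S_0} E_0)/\rho(\ker\iota)$ is
  injective.
  Suppose that $e \in E_0$ maps to $\rho(c)$ with $c \in \ker\iota$.
  By Proposition \ref{prop:leftexact} for the trivial line bundle, $c$ vanishes
  on some alteration $Z' \to Z$.
  Then $e$ maps to zero in
  $H^0(\RR\Gamma(Z_0',\cO_{Z'_0}) \Lotimes_{S_0} E_0)$, where
  $Z_0' = Z_0 \times_Z Z'$.
  Theorem \ref{thm:dds} for $S_0$ gives $e = 0$.

  Since $E_0$ is injective over $S_0$, there is a map
  $\lambda_0\colon H^0(C_0 \Lotimes_{S_0} E_0) \to E_0$ that restricts to the
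  identity on $E_0$ and kills $\rho(\ker\iota)$.
  Since $E$ is injective over $S$, there is then a map
  $\lambda\colon H^0(C \Lotimes_S E) \to E$ with
  $\lambda\iota = \lambda_0\rho$.
  Now $S = \Hom_S(E,E)$ and $S_0 = \Hom_S(E_0,E) = \Hom_{S_0}(E_0,E_0)$.
  By adjunction, $\lambda$ and $\lambda_0$ correspond to morphisms
  $\phi\colon C \to S$ and $\phi_0\colon C_0 \to S_0$.
  They satisfy $\phi_0(1) = 1$, and the compositions $C \to S \to S_0$ and
  $C \to C_0 \to S_0$ agree.
  Thus $\phi(1)$ is a unit congruent to $1$ modulo $\tau$, and we divide $\phi$
  by it.
\end{proof}

\section{Proofs of Theorems \ref*{thm:A}, \ref*{thm:B}, and
\ref*{thm:C}}\label{sect:proofs}
Theorem \ref{thm:A} is the case $s = 0$ of Theorem \ref{thm:B}, since
$I^{(1)} = I$.
The other two theorems rest on the following proposition, which plays the role
of \cite[Proposition 3.2]{Murb}.

\begin{proposition}\label{prop:lift}
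  In the setting of Notation \ref{not:setup}, fix $M \ge 1$.
  \begin{enumerate}[label=$(\roman*)$]
    \item There are an alteration $Y$ of $R$ and a globally generated invertible
      ideal $\sL \subseteq \cO_Y$ such that $\sL^M = I^{(M)}\cO_Y$, and such
      that $\sL = I\cO_Y$ over $\Spec R_W$.
    \item Let $r \ge 1$.
      After enlarging $Y$, the inclusion $\sL^{r+h-1} \to \cO_Y$ factors through
      $(I^{(r)})_Y \to \cO_Y$ in $D(Y)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For $(i)$, choose generators $u_1,\ldots,u_e$ of $I^{(M)}$ and adjoin $M$-th
  roots $v_1,\ldots,v_e$ of them to $R$, inside the algebraic closure of
  $\Frac(R)$.
  Let $Y$ be the normalized blowup of the product of $(v_1,\ldots,v_e)$ and $I$.
  Then $I\cO_Y$ and $\sL = (v_1,\ldots,v_e)\cO_Y$ are invertible.
  Locally, one of the $v_i$ generates $\sL$, so $\sL^M = I^{(M)}\cO_Y$.
  Over $\Spec R_W$ we have $\sL^M = (I\cO_Y)^M$, and hence $\sL = I\cO_Y$ by
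  normality.\smallskip

  For $(ii)$, set $Q = R/I^{(r)}$.
  The obstruction to the factorization is the composition
  $\sL^{r+h-1} \to \cO_Y \to Q_Y$, which is an element
  \[
    \xi \in H^0\bigl(Y,\sL^{-(r+h-1)} \otimes Q_Y\bigr).
  \]
  We claim that $\xi$ vanishes after localizing at any prime $\fp$ disjoint from
  $W$.
  This is \cite[Main Theorem]{MMRS}, and we recall the argument.

  We may assume that $\fp \supseteq I$.
  By flat base change, we may replace $R_\fp$ by the faithfully flat extension
  $R' = R_\fp[x]_{\fp R_\fp[x]}$, whose residue field is infinite.
  Then $IR'$ has a reduction $J = (f_1,\ldots,f_h)$
  \cite[Proposition 8.3.7]{SH06}.
  The $f_i$ generate $\sL$ on $Y' = Y \times_R R'$, so they define a morphism
  $Y' \to \PP^{h-1}_\ZZ$.
  The ideal $(T_1,\ldots,T_h)^r$ of $\ZZ[T_1,\ldots,T_h]$ has a linear free
  resolution of length $h-1$ \cite{BE75}, with ranks $b_0,\ldots,b_{h-1}$, say.
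  Substituting $f_i$ for $T_i$ gives a complex of free $R'$-modules
  \[
    G\colon\quad 0 \longrightarrow R'^{\,b_{h-1}} \longrightarrow \cdots
    \longrightarrow R'^{\,b_0} \longrightarrow R' \longrightarrow 0
  \]
  with $H_0(G) = R'/J^r$.
  The same resolution defines an exact complex of vector bundles on
  $\PP^{h-1}_\ZZ$.
  Pulling it back and twisting, we obtain an exact complex
  \[
    0 \longrightarrow \cO_{Y'}^{\oplus b_{h-1}} \longrightarrow
    \sL^{\oplus b_{h-2}} \longrightarrow \cdots \longrightarrow
    (\sL^{h-1})^{\oplus b_0} \longrightarrow \sL^{r+h-1} \longrightarrow 0,
  \]
  which is a subcomplex of $G_{Y'}$.
  Hence $\sL^{r+h-1} \to \cO_{Y'} \to G_{Y'}$ is zero in $D(Y')$.
  Since $R' \to Q \otimes_R R' = R'/I^rR'$ factors through $G$, the claim
  follows.

  By the claim, $w\xi = 0$ for some $w \in W$.
  Multiplication by $w$ is injective on $Q$.
  By Proposition \ref{prop:leftexact}, it is injective on
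  $H^0_\infty(\sL^{-(r+h-1)} \otimes Q_Y)$.
  Therefore $\xi$ vanishes after enlarging $Y$.
\end{proof}

For the two proofs below, we may assume by Lemma \ref{lem:reduce} that we are in
the setting of Notation \ref{not:setup}.
Set
\[
  N = s+nh, \qquad
  P = I^{(s_1+1)} \Lotimes_R \cdots \Lotimes_R I^{(s_n+1)},
\]
and let $\mu\colon P \to R$ be the multiplication map.
Given $M$, choose $Y$ and $\sL$ as in Proposition \ref{prop:lift}$(i)$.
Apply part $(ii)$ for each $r = s_i+1$, and take the tensor product of the
resulting morphisms $\sL^{s_i+h} \to (I^{(s_i+1)})_Y$.
This gives a morphism
\begin{equation}\label{eq:beta}
  \beta\colon \sL^N \longrightarrow P_Y
  \quad\text{such that $\mu_Y \circ \beta$ is the inclusion
  $\sL^N \subseteq \cO_Y$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
  Take $M = N$ and $\fa = I^{(M)}$, and set $C = \RR\Gamma(Y,\cO_Y)$.
  The composition of $\fa_Y \to \fa\cO_Y = \sL^N$ with $\beta$ is adjoint to a
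  morphism $\fa \to P \Lotimes_R C$.
  By \eqref{eq:beta}, its composition with $\mu \otimes 1$ is the natural map
  $\fa \to R \to C$.
  Let $\phi\colon C \to R$ be a left inverse of $R \to C$ (Theorem
  \ref{thm:dds}).
  Then
  \[
    \fa \longrightarrow P \Lotimes_R C \xrightarrow{1 \otimes \phi} P
    \xrightarrow{\ \mu\ } R
  \]
  is the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
  Take $M = N+j-1$ and $\fa = I^{(M)}$.
  By Lemma \ref{lem:reduce}$(iii)$, we have $\fa \subseteq \fm^M$ and
  $\ell(\fa) \ge 2$.\smallskip

  \emph{Step 1. The restriction of $\beta$ to every point of the closed fiber of
  $Y$ is zero.}
  Let $F$ be the reduced closed fiber.
  It is connected, because $Y$ is connected and proper over a complete local
  ring.
  It maps onto the closed fiber of the blowup $\Bl_\fa R$, which has positive
  dimension, and $\sL^M|_F$ is the pullback of an ample line bundle on that
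  fiber.
  Hence $\sL^N|_F$ is nontrivial.
  On the other hand,
  \[
    P_Y|_F \simeq \bigoplus_{i \ge 0} H_i(P \Lotimes_R k) \otimes_k \cO_F[i].
  \]
  The component of $\beta|_F$ in the summand $i = 0$ is zero by Lemma
  \ref{lem:nosections}.
  The other components restrict to zero at each point, since higher Ext groups
  over a field vanish.\smallskip

  \emph{Step 2. Passage to the extended Rees algebra.}
  Let
  \[
    T = R[\tau,\fm\tau^{-1}] = \bigoplus_{a \in \ZZ} \fm^a\tau^{-a},
    \qquad \fn = (\tau,\fm\tau^{-1}),
  \]
  where $\fm^a = R$ for $a \le 0$, and let $S$ be the $\fn$-adic completion of
  $T$.
  The ring $T/\tau T = \operatorname{gr}_\fm R$ is a polynomial ring, so $S$ and
  $S/\tau S$ are regular local rings.
  Also, $R \to S$ is injective and $\fm S \subseteq \tau S$.
  Taking the coefficient of $\tau^{1-j}$ is an $R$-linear map $T \to R$.
  It sends $\fn^a$ into $\fm^{\lceil a/2 \rceil}$ and $\tau T$ into $\fm^j$.
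  By continuity, it induces an $R$-linear map
  \[
    \lambda\colon \tau S \longrightarrow \fm^j
    \quad\text{with}\quad \lambda(u\tau^{1-j}) = u
    \quad\text{for } u \in \fm^j.
  \]

  Let $Z$ be the normalization of a reduced irreducible component of
  $Y \times_R S$ that dominates $\Spec S$.
  Then $Z$ is an alteration of $S$, and $Z \to Y$ is dominant.
  We have $\sL^M\cO_Z = \fa\cO_Z \subseteq \tau^M\cO_Z$, so
  $\sL\cO_Z \subseteq \tau\cO_Z$ by normality.
  We can therefore form the composition
  \[
    \gamma\colon \fa_Z \longrightarrow \sL^M\cO_Z
    \xrightarrow{\ \tau^{1-j}\ } \sL^N\cO_Z \xrightarrow{\ \beta\ } P_Z.
  \]
  By \eqref{eq:beta}, the morphism $\mu_Z \circ \gamma$ is induced by the map
  $\fa \to S$, $u \mapsto u\tau^{1-j}$.\smallskip

  \emph{Step 3. Descent.}
  Let $\eta$ be the generic point of $\Spec(S/\tau S)$.
  Choose a closed point $z$ of the fiber of $Z$ over $\eta$, and let $Z_0$ be
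  its reduced closure in $Z$.
  Set $C = \RR\Gamma(Z,\cO_Z)$, and choose $\phi\colon C \to S$ as in Lemma
  \ref{lem:compatible}.
  The localization of $\RR\Gamma(Z_0,\cO_{Z_0})$ at $\eta$ is $k(z)$.
  Hence the composition $C \xrightarrow{\phi} S \to k(\eta)$ factors through the
  evaluation map $C \to k(z)$.
  Consider
  \[
    \alpha\colon \fa \longrightarrow P \Lotimes_R C
    \xrightarrow{1 \otimes \phi} P \Lotimes_R S,
  \]
  where the first morphism is adjoint to $\gamma$.
  The point $z$ maps to the closed fiber of $Y$, so $\gamma|_z = 0$ by Step 1.
  Thus $\fa \to P \Lotimes_R k(z)$ is zero, and so the composition of $\alpha$
  with the map to $P \Lotimes_R k(\eta)$ is zero.

  The inclusion $S/\tau S \subseteq k(\eta)$ is a map of $k$-vector spaces, so
  it splits over $R$.
  Therefore the composition of $\alpha$ with the map to
  $P \Lotimes_R S/\tau S$ is already zero, and $\alpha$ factors through a
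  morphism $\alpha'\colon \fa \to P \Lotimes_R \tau S$.
  By Step 2, $(\mu \otimes 1) \circ \alpha'$ is the map $\fa \to \tau S$,
  $u \mapsto u\tau^{1-j}$.
  It follows that
  \[
    (1 \otimes \lambda) \circ \alpha'\colon \fa \longrightarrow
    P \Lotimes_R \fm^j
  \]
  lifts the inclusion $\fa \subseteq R$.
\end{proof}

\section{Proof of Theorem \ref*{thm:D}}\label{sect:examples}
The examples are modeled on the monomial curves in positive characteristic for
which Eisenbud and Mazur show that $I^{(2)} \not\subseteq \fm I$ \cite{EM97}.
We first turn a computation with a parameter ideal into a statement about a
prime ideal.

\begin{lemma}\label{lem:realize}
  Let $k_0$ be a field, and grade $S_0 = k_0[x_1,\ldots,x_{h-1},w]$ by positive
  integer weights.
  Let $J \subseteq S_0$ be generated by a homogeneous system of parameters
  $f_1,\ldots,f_h$, and set
  \[
    \kappa(m) = \min\{e : w^e \in J^m\}.
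  \]
  Fix $m_0 \ge 1$.
  Then there are a regular local ring $R \supseteq k_0$ with regular system of
  parameters $x_0,\ldots,x_{h-1},z$ and a prime $I \subseteq R$ of height $h$
  such that for $1 \le m \le m_0$, the image of $I^{(m)}$ in
  $R/(x_0,\ldots,x_{h-1})$ is generated by $z^{\kappa(m)}$.
\end{lemma}
\begin{proof}
  Rescale the weights so that all of them exceed $\kappa(m_0)$.
  Let $k = k_0(c_1,\ldots,c_h)$ for indeterminates $c_i$.
  Let $S = k[x_0,\ldots,x_{h-1},w]$ with $\deg x_0 = 1$, and set
  \[
    g_i = f_i - c_ix_0^{\deg f_i}, \qquad \fp = (g_1,\ldots,g_h) \subseteq S.
  \]
  The sequence $g_1,\ldots,g_h,x_0$ is a homogeneous system of parameters, hence
  regular.
  Solving for the $c_i$ shows that $(S/\fp)[x_0^{-1}]$ is a localization of
  $S_0[x_0^{\pm1}]$.
  Thus $\fp$ is a prime complete intersection not containing $x_0$, and all of
  its powers are $\fp$-primary.

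  Let $z = w/x_0$, which has positive degree, and let
  $S' = k[x_0,\ldots,x_{h-1},z] \subseteq S[x_0^{-1}]$.
  The ideal $I' = \fp S[x_0^{-1}] \cap S'$ is a homogeneous prime of height $h$,
  and $I'^{(m)} = \fp^mS[x_0^{-1}] \cap S'$.
  We take $R$ and $I$ to be the localizations of $S'$ and $I'$ at the
  homogeneous maximal ideal.

  Let $u \in I'^{(m)}$ be homogeneous with nonzero image in $k[z]$.
  Up to a scalar, $u$ is then monic in $z$, of degree $e$, say.
  We have $x_0^eu \in \fp^m$ and $x_0^eu \equiv w^e \bmod x_0S$.
  Hence $w^e \in J^m$, and $e \ge \kappa(m)$.

  Conversely, let $e = \kappa(m)$ with $m \le m_0$.
  Write $w^e = \Psi(f_1,\ldots,f_h)$ for a form $\Psi$ of degree $m$ with
  coefficients in $S_0$.
  Since $\deg f_i > e$, we have
  $\Psi(g_1,\ldots,g_h) \equiv w^e \bmod x_0^{e+1}S$.
  So $x_0^{-e}\Psi(g_1,\ldots,g_h)$ lies in $I'^{(m)}$ and is congruent to $z^e$
  modulo $x_0$.
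\end{proof}

\begin{lemma}\label{lem:kappa}
  Let $M,a \ge 1$ be such that $p = Ma+1$ is prime.
  In $\mathbf{F}_p[x_1,\ldots,x_{h-1},w]$, with $\deg x_i = 1$ and $\deg w = M$,
  set
  \[
    y = w - \sum_{i=1}^{h-1} x_i^M, \qquad
    J = (x_1^p,\ldots,x_{h-1}^p,y^a).
  \]
  Then $\kappa(M) \le p$, and $\kappa(m) \ge \min\{p,(m+h-1)a\}$ for all
  $m \ge 1$.
\end{lemma}
\begin{proof}
  We have $w^p = y^p + \sum_i (x_i^p)^M \in J^M$.
  Now let $e < \min\{p,(m+h-1)a\}$.
  We can write $e = b_0 + \cdots + b_{h-1}$ with $0 \le b_0 \le ma-1$ and
  $0 \le b_i \le a$ for $i \ge 1$.
  The monomial $y^{b_0}\prod_i x_i^{Mb_i}$ is not in $J^m$, because $Mb_i < p$.
  Its coefficient in $w^e$ is a multinomial coefficient, which is nonzero since
  $e < p$.
  As $J^m$ is a monomial ideal in $x_1,\ldots,x_{h-1},y$, we conclude that
  $w^e \notin J^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
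  We treat $(i)$ as the case $j = 0$.
  Set $M = s+nh-1$ if $j \le 1$, and $M = s+nh+j-2$ if $j \ge 2$.
  If $j \le 2$, use Dirichlet's theorem to choose $a \ge 2$ such that
  $p = Ma+1$ is prime.
  If $j \ge 3$, take $a = 1$, so that $p = M+1$ is prime by hypothesis.
  Apply Lemma \ref{lem:realize}, with $m_0 = M$, to the ideal in Lemma
  \ref{lem:kappa}.
  Note that $s_i+1 \le M$ for all $i$.
  Reducing modulo $(x_0,\ldots,x_{h-1})$, we see that it suffices to show
  \begin{equation}\label{eq:numerical}
    j + \sum_{i=1}^n \kappa(s_i+1) > p.
  \end{equation}
  If $n = j = 1$, then $(s+h)a = (M+1)a \ge p$, so $\kappa(s+1) \ge p$ and
  \eqref{eq:numerical} holds.
  In all other cases, $s_i+h \le M$, and hence $\kappa(s_i+1) \ge (s_i+h)a$.
  The left-hand side of \eqref{eq:numerical} is then at least $j+(s+nh)a$.
  This number equals $p+j+a-1$ if $j \le 1$, and equals $p+1$ if $j \ge 2$.
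\end{proof}

\section{Proof of Theorem \ref*{thm:E}}\label{sect:golod}
Let $(R,\fm,k)$ be a regular local ring of dimension $d$, and let $A = R/\fa$
with $\fa \subseteq \fm^2$.
We write $P^R_E(t) = \sum_i \dim_k\Tor_i^R(E,k)\,t^i$, and similarly over $A$.
The ring $A$ is \textsl{Golod} if
\[
  P_k^A(t) = \frac{(1+t)^d}{1-t^2P^R_\fa(t)}.
\]
This property is unaffected by completion.
Hypersurfaces are Golod, and all products of classes of positive degree vanish
in the Koszul homology of a Golod ring; see \cite[\S5]{Avr98}.
We also use a criterion from \cite[Lemma 1.2]{RS14} and \cite{AM19}:
the ring $A$ is Golod if there is a proper ideal $\fb$ with
$\fb^2 \subseteq \fa \subseteq \fb$ such that
$\Tor^R_i(\fa,k) \to \Tor^R_i(\fb,k)$ is zero for all $i$.
With \eqref{eq:torvan}, this criterion shows at once that $R/I^{(m)}$ is Golod
for $m \ge 2h-2$ when $h \ge 2$.
To reach $h-1$, we need another criterion.
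Its proof uses the operator $\tilde\partial^2$ of Eisenbud \cite{Eis80}.

\begin{lemma}\label{lem:criterion}
  If the natural map $\Tor_n^R(\fa,k) \to \Tor_n^A(\fa/\fa^2,k)$ is injective
  for every $n$, then $A$ is Golod.
\end{lemma}
\begin{proof}
  Let $\tilde K$ be the Koszul complex of $R$ on a regular system of parameters,
  and set $K = \tilde K \otimes_R A$.
  The minimal free resolution $G$ of $k$ over $A$ contains $K$ as a subcomplex
  that is a direct summand in each degree \cite[Theorem 6.3.5]{Avr98}.
  Lift $G$ to a graded free $R$-module $\tilde G \supseteq \tilde K$, and lift
  its differential to a map $\tilde\partial$ extending the differential of
  $\tilde K$.
  The map $\tilde\partial^2$ has image in $\fa\tilde G$, commutes with
  $\tilde\partial$, and kills $\tilde K$.
  It induces a chain map
  \[
    \theta\colon G/K \longrightarrow (\fa/\fa^2 \otimes_A G)[2].
  \]
  The complex $G/K$ has no homology in degrees $0$ and $1$, and for $n \ge 0$
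  the connecting maps give
  \[
    H_{n+2}(G/K) \simeq H_{n+1}(K) \simeq H_n(\fa\tilde K) = \Tor_n^R(\fa,k).
  \]
  Under this identification, $H_{n+2}(\theta)$ is the map in the statement.
  Indeed, a cycle of $G/K$ lifts to $g \in \tilde G$ with
  $\tilde\partial g = c+b$, where $c \in \tilde K$ and $b \in \fa\tilde G$.
  Its class corresponds to that of $\tilde\partial c$ in $\fa\tilde K$, and
  $\tilde\partial^2g = \tilde\partial c + \tilde\partial b$ is homologous to
  $\tilde\partial c$ in $\fa/\fa^2 \otimes_A G$.

  The complex $\fa/\fa^2 \otimes_A G \simeq \fa/\fa^2 \Lotimes_A k$ is
  isomorphic in $D(A)$ to a complex of $k$-vector spaces with zero differential.
  Composing $\theta$ with a projection onto the image of $H(\theta)$ gives
  $G/K \simeq \bigoplus_n \Tor_n^R(\fa,k)[n+2]$ in $D(A)$.
  Since $G/K$ is a minimal complex of free modules, applying $- \Lotimes_A k$
  gives $P_k^A(t) - (1+t)^d = t^2P_\fa^R(t)P_k^A(t)$.
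\end{proof}

\begin{proposition}\label{prop:golod}
  Suppose that $R$ is complete and $\ell(\fa) \ge 3$.
  Suppose that there is an alteration $Y$ of $R$ on which $\sI = \fa\cO_Y$ is
  invertible, and on which the inclusion $\sI^2 \to \cO_Y$ factors through a
  morphism $\beta\colon \sI^2 \to \fa_Y$.
  Then $A$ is Golod.
\end{proposition}
\begin{proof}
  We verify the hypothesis of Lemma \ref{lem:criterion}.
  Write $\sE = \fa_Y$, let $\varepsilon\colon \sE \to \sI$ be the natural map,
  and set
  \[
    \sN = \cone(\varepsilon), \qquad \sQ = \cone(\beta), \qquad
    \sN_a = \sI^a \otimes \sN[2a-2] \quad (a \ge 1).
  \]
  Let $i\colon D \to Y$ be the Cartier divisor defined by $\sI$, and let
  $g\colon D \to \Spec A$ be the projection.
  When we enlarge $Y$, the new divisor is a Tor-independent base change of $D$,
  so $i_*$ commutes with pullback.\smallskip

  \emph{Step 1. Let $a \ge 0$, $n > 0$, and $\sK \in \{\cO_Y,\sE,\sN\}$.
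  Then every morphism from $\sI^a \otimes \sK[n]$ to $A_Y$ or to $\sQ$ vanishes
  after enlarging $Y$.}
  We show that the colimits of the Hom groups over all alterations are zero.
  For $E \in \{R,\fa\}$, we have
  \[
    \Hom\bigl(\sI^a \otimes E_Y[n],A_Y\bigr) =
    H^{-n}\bigl(Y,\sI^{-a} \otimes \RR\!\Hom_R(E,A)_Y\bigr).
  \]
  The complex $\RR\!\Hom_R(E,A)$ is bounded, with cohomology in non-negative
  degrees.
  So the colimit vanishes by Proposition \ref{prop:leftexact}.
  The case $\sK = \sN$ follows from the triangle $\sI \to \sN \to \sE[1]$.
  For the target $\sQ$, use the triangle $A_Y[-1] \to \sQ \to \cO_Y/\sI^2$.
  There are no nonzero morphisms to the sheaf $\cO_Y/\sI^2$, because the source
  has cohomology only in negative degrees.\smallskip

  \emph{Step 2. Construction of complexes on $D$.}
  Starting from $\sP_1 = \LL i^*\sE$, and enlarging $Y$ at each stage, we
  construct complexes $\sP_a$ on $D$ and distinguished triangles
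  \begin{equation}\label{eq:triangles}
    \sN_a \longrightarrow i_*\sP_a \longrightarrow \sQ
    \qquad\text{and}\qquad
    \LL i^*\sN_a \longrightarrow \sP_a \longrightarrow \sP_{a+1}.
  \end{equation}
  The complex $i_*\sP_1$ is the cone of the map $\sI \otimes \sE \to \sE$
  induced by $\sI \subseteq \cO_Y$.
  This map and $\beta \circ (1 \otimes \varepsilon)$ have the same composition
  with $\sE \to \cO_Y$.
  Their difference factors through $A_Y[-1]$, so by Step 1 we may assume that
  they are equal.
  The octahedral axiom now gives the first triangle for $a = 1$.

  Given the first triangle for $a$, define $\sP_{a+1}$ as the cone of the
  adjoint morphism $\LL i^*\sN_a \to \sP_a$.
  The unit $\sN_a \to i_*\LL i^*\sN_a$ has cone
  $\sI \otimes \sN_a[1] = \sN_{a+1}[-1]$.
  The octahedral axiom for $\sN_a \to i_*\LL i^*\sN_a \to i_*\sP_a$ gives a
  triangle
  \[
    \sN_{a+1}[-1] \longrightarrow \sQ \longrightarrow i_*\sP_{a+1}.
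  \]
  By Step 1, we may assume that its first morphism is zero.
  Then $i_*\sP_{a+1} \simeq \sN_{a+1} \oplus \sQ$, which gives the first
  triangle for $a+1$.

  We stop at $a = d+2$ and set $\sP = \tau^{\ge -d}\sP_{d+2}$.
  The cohomology of $\sQ$ lies in degrees $\ge -d$, and that of $\sN_{d+2}$ lies
  in degrees $< -d$.
  Hence $i_*\sP \simeq \sQ$.
  The fiber of $\sP_{d+2} \to \sP$ has cohomology in degrees $< -d$.
  Both properties persist when we enlarge $Y$.\smallskip

  \emph{Step 3. After enlarging $Y$, the morphism
  $\sP_1 = \LL g^*(\fa \Lotimes_R A) \to \sP$ factors through
  $\LL g^*(\fa/\fa^2)$.}
  Let $B = \tau^{<0}(\fa \Lotimes_R A)$, so that there is a triangle
  $B \to \fa \Lotimes_R A \to \fa/\fa^2$.
  The obstruction lies in $\Hom_{D(A)}(B,\RR\Gamma(D,\sP))$.
  On every alteration, $H^q(D,\sP) = H^q(Y,\sQ)$ vanishes for $q < -d$.
  By Step 1, the colimit of these modules vanishes for all $q < 0$.
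  The complex $B$ is bounded, with finitely generated cohomology in negative
  degrees.
  So the obstruction group has a finite filtration by subquotients of modules
  $\Ext_A^e(H^b(B),H^q(D,\sP))$ with $q = b-e < 0$, compatibly with enlarging
  $Y$.
  Its colimit is therefore zero.\smallskip

  \emph{Step 4. Restriction to the closed fiber.}
  Since $\ell(\fa) \ge 3$, the closed fiber of $Y$ contains an integral closed
  subscheme $F$ whose image in $\Bl_\fa R$ has dimension at least $2$.
  Note that $F \subseteq D$.
  Set $U = \fa/\fm\fa$, $\sG = \sI|_F$, and
  $\sM = \ker(U \otimes_k \cO_F \to \sG)$.
  Then
  \[
    \cH_n(\sP_1|_F) = \Tor_n^R(\fa,k) \otimes_k \cO_F.
  \]
  It follows that $\cH_1(\sN|_F) = \sM$ and that the other homology sheaves of
  $\sN|_F$ are free.
  We claim that
  \begin{equation}\label{eq:nohoms}
    \Hom(\sG^c,\cO_F) = \Hom(\sG^c \otimes \sM,\cO_F) = 0
    \qquad\text{for } c \ge 1.
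  \end{equation}
  The first group is zero by Lemma \ref{lem:nosections}.
  For the second, multiplication by a nonzero section of $\sG^{c-1}$ reduces us
  to $c = 1$.
  The Koszul complex of the surjection $U \otimes_k \cO_F \to \sG$ gives an
  exact sequence
  \[
    \textstyle\bigwedge^3U \otimes_k \sG^{-1} \longrightarrow
    \bigwedge^2U \otimes_k \cO_F \longrightarrow \sG \otimes \sM
    \longrightarrow 0.
  \]
  Thus a map $\sG \otimes \sM \to \cO_F$ is an alternating form $\omega$ on $U$,
  with values in the field $k' = H^0(F,\cO_F)$, such that
  \[
    \omega(u,v)w + \omega(v,w)u + \omega(w,u)v = 0
    \quad\text{in } H^0(F,\sG)
  \]
  for all $u,v,w \in U$.
  If $\omega(u,v) \ne 0$, then the image of $U$ in $H^0(F,\sG)$ lies in
  $k'u+k'v$.
  The image of $F$ in $\Bl_\fa R$ then has dimension at most $1$, a
  contradiction.
  This proves \eqref{eq:nohoms}.

  We show by induction on $a$ that each $\cH_n(\sP_a|_F)$ has a finite
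  filtration with quotients of the form $\sG^b$ or $\sG^b \otimes \sM$, where
  $b < a$.
  This is clear for $a = 1$.
  Assume it for $a$.
  Each homology sheaf of $\sN_a|_F$ is $\sG^a \otimes \sM$ or a sum of copies of
  $\sG^a$, and $\sM$ embeds in a free sheaf.
  By \eqref{eq:nohoms}, the morphism $\sN_a|_F \to \sP_a|_F$ is zero on
  homology.
  The second triangle in \eqref{eq:triangles} therefore gives exact sequences
  \[
    0 \longrightarrow \cH_n(\sP_a|_F) \longrightarrow \cH_n(\sP_{a+1}|_F)
    \longrightarrow \cH_{n-1}(\sN_a|_F) \longrightarrow 0,
  \]
  and these complete the induction.

  These sequences and the end of Step 2 show that
  $\cH_n(\sP_1|_F) \to \cH_n(\sP|_F)$ is injective for $n \le d$.
  By Step 3, this map factors through the natural map
  \[
    \Tor_n^R(\fa,k) \otimes_k \cO_F \longrightarrow
    \Tor_n^A(\fa/\fa^2,k) \otimes_k \cO_F.
  \]
  Since $\Tor_n^R(\fa,k) = 0$ for $n > d$, the hypothesis of Lemma
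  \ref{lem:criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
  Let $m \ge \max\{2,h-1\}$, and set $\fa = I^{(m)}$.
  By Lemma \ref{lem:reduce}$(iii)$, we have $\fa \subseteq \fm^2$ and
  $\ell(\fa) \ge h$.

  If $h = 1$, then $I$ is principal at each associated prime of $R/I$, so these
  primes have height one.
  Hence $I$ and $\fa$ are principal, and $R/\fa$ is a hypersurface.
  If $h = 2$, set $\fb = I^{(m-1)}$.
  Then $\fb^2 \subseteq \fa \subseteq \fb$, and $R/\fa$ is Golod by
  \eqref{eq:torvan} and the criterion recalled above.
  If $h \ge 3$, pass to the completion and apply Proposition \ref{prop:lift}
  with $M = r = m$.
  Since $2m \ge m+h-1$, the ideal $(\fa\cO_Y)^2 = \sL^{2m}$ is contained in
  $\sL^{m+h-1}$, and so its inclusion in $\cO_Y$ factors through $\fa_Y$.
  Proposition \ref{prop:golod} shows that $R/\fa$ is Golod.\smallskip

  For the converse, let $2 \le m \le h-2$.
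  Apply Lemmas \ref{lem:realize} and \ref{lem:kappa} with $m+1$ in place of $h$,
  with $M = m_0 = m$, and with any prime $p = ma+1$.
  Since $(m+1)a \ge p$, we have $\kappa(1) = \kappa(m) = p$.
  We obtain a prime $I_1$ of height $m+1$ in the local ring $R_1$ of
  $k[x_0,\ldots,x_m,z]$ at the origin, and an element $u$, such that
  \[
    I_1 \subseteq (x_0,\ldots,x_m,z^p), \qquad u \in I_1^{(m)}, \qquad
    u \equiv z^p \bmod (x_0,\ldots,x_m).
  \]
  Set $b = h-m-1 \ge 1$.
  Let $R$ be the localization of $R_1[y_1,\ldots,y_b]$ at the origin, and let
  $I = I_1R + (y_1,\ldots,y_b)$.
  This is a prime of height $h$.
  The ideal $I_1R + (y_1^m,y_2,\ldots,y_b)$ is $I$-primary and contains $I^m$,
  so it contains $I^{(m)}$.
  We thus have a surjection
  \[
    R/I^{(m)} \longrightarrow k[z,y_1]/(z^p,y_1^m),
  \]
  which induces a map of Koszul homology algebras.
  The elements $u$ and $y_1^m$ of $I^{(m)}$ define classes of degree one in the
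  Koszul homology of $R/I^{(m)}$.
  They map to the classes of $z^{p-1}e_z$ and $y_1^{m-1}e_{y_1}$, whose product
  is nonzero.
  Therefore $R/I^{(m)}$ is not Golod.
\end{proof}

\end{document}
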